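\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Homogeneous solutions in the plane]{A short classification of homogeneous solutions\\ of the Alt-Phillips equation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Dipierro, Karakhanyan and Valdinoci, of the nonnegative homogeneous solutions of~$\Delta u=\gamma u^{\gamma-1}$ in the plane.

The original statement omits some solutions, exactly when~$\gamma=1$ or~$14/9<\gamma<2$. We determine these as well.

The tools are a first integral, Taylor's formula and one identity for the powers of the angular profile.
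\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonnegative critical point of the energy~$\int \frac12|\nabla u|^2+u^\gamma\chi_{\{u>0\}}$ formally satisfies
\begin{equation}\label{PDE}
\Delta u=\gamma u^{\gamma-1}\qquad\text{in }\{u>0\}.
\end{equation}
This free boundary problem was studied by Alt and Phillips~\cite{AP} for~$\gamma\in(0,2)$, and by De Silva and Savin~\cite{DeS} for~$\gamma\in(-2,0)$. Its homogeneous solutions are the candidates for blow-up limits.

Dipierro, Karakhanyan and Valdinoci~\cite{DKV} gave a list of the homogeneous classical solutions in the plane for all~$\gamma\ne0$. That list is incomplete: for example, it misses the solution~$(x_1^2+2x_2^2)/6$ for~$\gamma=1$. Its authors have since published a corrigendum~\cite{DKVc} to the first item. We therefore prove their main theorem in the following form, where [i]--[iv] are the alternatives of~\cite[Theorem~1.1]{DKV} and [v]--[vi] are the missing ones. We write
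$$A_a:=\frac{2^{a/2}}{a^a}\qquad\text{and, for }a>1,\qquad C_a:=\frac{(2(a-1))^{a/2}}{a^{3a/2}}.$$

\begin{theorem}\label{T1}
Fix~$a>0$ and~$\gamma\ne0$. Let~$u\in C(\R^2)$, with~$u\ge0$ and~$u\not\equiv0$, be positively homogeneous of degree~$a$ and solve~\eqref{PDE} classically. Then
\begin{equation}\label{EXP}
\gamma<2\qquad\text{and}\qquad a=\frac2{2-\gamma}.
\end{equation}
When~$a\ne\frac12$, assume also that on every component~$S$ of~$(B_2\setminus B_{1/2})\cap\{u>0\}$
\begin{equation}\label{REG}
u^{1/a}\in C^\xi(\overline S)\quad\text{for some }\ \xi>\alpha:=
\begin{cases}3-2a&\text{if }a<1,\\ 1/a&\text{if }a>1.\end{cases}
\end{equation}
Then, after a rotation, one of the following holds:
\begin{itemize}
\item[\bf{[i]}] $\gamma\in(0,2)$ and~$u=C_a|x|^a$;
\item[\bf{[ii]}] $u=A_a(x_2)_+^a$;
\item[\bf{[iii]}] $u=A_a|x_2|^a$;
\item[\bf{[iv]}] $a=\frac12$ and, for some~$c\ne0$, the cone~$\{r>0,\ 0<\theta<\pi+2\arctan c\}$ is a component of~$\{u>0\}$, in which
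$$u=2^{3/4}\sqrt{x_2-cx_1+c|x|};$$
\item[\bf{[v]}] $a=2$ and~$u=\frac12\big(\lambda x_1^2+(1-\lambda)x_2^2\big)$ for some~$\lambda\in(0,\frac12)$;
\item[\bf{[vi]}] $u=r^ag_k(\theta)$, where~$g_k>0$ has least period~$2\pi/k$ and the integer~$k$ satisfies~$4<k^2<2a$.
\end{itemize}
Conversely, given~\eqref{EXP}, all these alternatives occur. For each~$k$ as in~{\rm[vi]} there is exactly one such solution, up to rotations.
\end{theorem}

Alternative [v] requires~$\gamma=1$, and [vi] occurs precisely when~$a>9/2$, that is, $\gamma>14/9$. Thus the original statement holds unchanged for every other exponent. It also holds for all exponents if~$u$ vanishes somewhere outside the origin.

In~\cite{DKV} the equation is posed in a connected component~$\Omega$ of~$\{u>0\}$. If it is known only there, it says nothing about~$u$ outside~$\overline\Omega$, and one applies Theorem~\ref{T1} to~$u\chi_\Omega$.

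The same argument gives~\cite[Theorem~1.2]{DKV}, with the same two additions.

\begin{theorem}\label{T2}
Let~$u$ be as in Theorem~\ref{T1}, but do not assume~\eqref{REG}. Then~\eqref{EXP} holds. Either a rotation of~$u$ is as in~{\rm[i]}, {\rm[v]} or~{\rm[vi]}, or each component of~$\{u>0\}$ is, after a rotation, a cone~$\{r>0,\ 0<\theta<T\}$ in which~$u=A_ar^ay^a(\theta)$. Here~$y(T-\theta)=y(\theta)$ and
\begin{equation}\label{IMP}
\theta=\int_0^{y(\theta)}\frac{dY}{\sqrt{1+mY^{2-2a}-Y^2}}\qquad\text{for }\theta\in[0,T/2],
\end{equation}
where~$m\in\R$, and~$m\ge0$ if~$a>1$.
\end{theorem}

Let us compare the proof with earlier ones. The unknown~$y$ and its first integral come from~\cite{DKV}. There the inverse of the integral in~\eqref{IMP} is constructed, its H\"older regularity is determined in several ranges of~$a$, and it is matched with the solutions of a singular Cauchy problem. Lemmas~\ref{ARCH} and~\ref{TAY} replace these steps. The first uses a standard reflection argument, found also in~\cite[Section~2]{LS}, and the second uses Taylor's formula.

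The harder case is that of solutions which are positive outside the origin. Here the result is known, and only the proof is at issue. The ODE is equivalent to the one for homothetically shrinking curves classified by Andrews~\cite{An}. For~\eqref{PDE} with~$\gamma\in(1,2)$, the solutions were counted by Bonorino, Brietzke, Lukaszczyk and Taschetto~\cite{BBLT}. Both works analyze a period function. Luo and Shvydkoy~\cite{LS,LSa} obtained the same count for the Euler equation. They verify monotonicity criteria of Chicone's type for~$a\ge4/3$, and rely on period bounds of Daskalopoulos and Savin~\cite{DS} for~$1<a<4/3$. For a wider family of equations, see Li and Wan~\cite{LW}, and Tao~\cite{Tao}, who works with the Laplace transform of the period. We have seen only the abstract of~\cite{DKVc}, so our comparison does not cover its proof.

Below, the restriction~$4<k^2<2a$ follows by integrating one identity against~$\sin k\theta$, without any period integral. The same identity gives the uniqueness of~$g_k$. One of its two instances, and its use for uniqueness, adapt Sabatini's method for Li\'enard equations~\cite{Sa}, in which one changes the velocity variable and compares angular speeds along rays. No result of the cited papers is used in the proofs.

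Section~\ref{S2} explains the idea and Section~\ref{S3} derives the ODE. Profiles with zeros are treated in Section~\ref{S4}, and positive ones in Section~\ref{S5}. The theorems are deduced in Section~\ref{S6}, and Section~\ref{S7} locates the step of~\cite{DKV} at which [v] and [vi] were lost.

\section{A heuristic discussion}\label{S2}

This section is only motivation. The profile~$y$ will solve~$y''+y=(1-a)my^{1-2a}$ for a constant~$m$. This equation is linear if~$m=0$ or~$a=\frac12$, which accounts for [ii]--[iv]. Otherwise the expansion of~$y$ at a zero contains the fractional power~$\theta^\alpha$, and~\eqref{REG} forbids this.

Positive profiles range between the constant one, near which they oscillate with frequency~$\sqrt{2a}$, and~$|\sin\theta|$, which has frequency~$2$. One expects all frequencies to lie between these two, and would like to prove this by Sturm comparison for~$y'$. Since the powers~$y^s$ all have the same critical points, we may just as well use~$(y^s)'$, and choose~$s$. The value~$s=2$ gives one bound and~$s=\frac23(a+1)$ gives the other.

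\section{Reduction to ODEs}\label{S3}

\begin{lemma}\label{RED}
Let~$a>0$, $\gamma\ne0$ and~$u=r^ag(\theta)$, where~$g=A_ay^a$ and~$y$ is positive and~$C^2$ on an open interval. Then~$\Delta u=\gamma u^{\gamma-1}$ if and only if~\eqref{EXP} holds and
\begin{equation}\label{G}
g''+a^2g=\gamma g^{\gamma-1}.
\end{equation}
Given~\eqref{EXP}, we have~$a\ne1$, and~\eqref{G} is equivalent to
\begin{equation}\label{Y}
y(y''+y)+(a-1)\big(y^2+(y')^2-1\big)=0.
\end{equation}
For each positive solution of~\eqref{Y} there is~$m\in\R$ such that
\begin{equation}\label{FI}
(y')^2=1+my^{2-2a}-y^2\qquad\text{and}\qquad y''+y=(1-a)my^{1-2a}.
\end{equation}
\end{lemma}

\begin{proof}
In polar coordinates the equation reads~$r^{a-2}(g''+a^2g)=\gamma r^{a(\gamma-1)}g^{\gamma-1}$. The right side is nonzero, so the powers of~$r$ must agree. This gives the first equivalence, and~$\gamma=2(a-1)/a$ shows that~$a\ne1$. The second equivalence follows from
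$$g''+a^2g=aA_ay^{a-2}\big(yy''+(a-1)(y')^2+ay^2\big),\qquad \gamma g^{\gamma-1}=a(a-1)A_ay^{a-2}.$$
The derivative of~$y^{2a-2}\big(y^2+(y')^2-1\big)$ is~$2y^{2a-3}y'$ times the left side of~\eqref{Y}. Hence this quantity is a constant~$m$, which is the first formula in~\eqref{FI}. Inserting it in~\eqref{Y} gives the second.
\end{proof}

Equation~\eqref{Y} is regular where~$y>0$ and is invariant under reflections of~$\theta$. So positive solutions are smooth and, by uniqueness for the Cauchy problem,
\begin{equation}\label{SYM}
\text{a positive solution is even about each of its critical points.}
\end{equation}

\section{Behavior near a boundary point}\label{S4}

In this section~$a\ne1$, and~$y\in C([0,T])$ is a positive solution of~\eqref{Y} in~$(0,T)$ with~$y(0)=y(T)=0$.

\begin{lemma}\label{ARCH}
We have~$y(T-\theta)=y(\theta)$, and~\eqref{IMP} holds. If~$a>1$, then~$m\ge0$.
\end{lemma}

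\begin{proof}
By~\eqref{SYM}, a critical point other than~$T/2$ would reflect the nearer endpoint to an interior zero. So~$T/2$ is the only critical point and is the maximum point. This gives the symmetry, and
\begin{equation}\label{SQ}
y'=\sqrt{1+my^{2-2a}-y^2}>0\qquad\text{in }(0,T/2).
\end{equation}
Separating variables yields~\eqref{IMP}. If~$a>1$ and~$m<0$, the radicand would be negative near~$\theta=0$.
\end{proof}

\begin{lemma}\label{TAY}
Suppose that~$a=\frac12$, or that~$y\in C^\xi([0,T/2])$ for some~$\xi>\alpha$. Then
\begin{equation}\label{SIN}
y=\sin\theta+c(1-\cos\theta)\qquad\text{and}\qquad T=\pi+2\arctan c,
\end{equation}
where~$c\in\R$, and~$c=0$ unless~$a=\frac12$.
\end{lemma}

\begin{proof}
We first show that~$m=0$ if~$a\ne\frac12$. Let~$\theta\searrow0$ in~\eqref{SQ}. If~$a>1$, then~$(y^a)'=a\sqrt{m+y^{2a-2}-y^{2a}}\to a\sqrt m$, so
$$\frac{y}{\theta^\alpha}\to(a\sqrt m)^{1/a}.$$
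If~$a<1$, then~$y'\to1$ and~$y/\theta\to1$. From~$(y'-1)(y'+1)=my^{2-2a}-y^2$ we get~$(y'-1)/\theta^{2-2a}\to m/2$, so
$$\frac{y-\theta}{\theta^\alpha}\to\frac m{2\alpha}.$$
By Taylor's formula, in both cases the numerator is a polynomial plus~$o(\theta^\alpha)$. Since~$\alpha$ is not an integer, a polynomial divided by~$\theta^\alpha$ cannot have a finite nonzero limit. Hence~$m=0$.

Thus~$m=0$ or~$a=\frac12$. Either way, \eqref{FI} gives~$y''+y=c$ with~$c:=(1-a)m$, and~\eqref{SQ} gives~$y'(0^+)=1$. Together with~$y(0)=0$, this proves the formula for~$y$. Writing it as~$y=2\sin\frac\theta2\,\big(\cos\frac\theta2+c\sin\frac\theta2\big)$, we read off the first positive zero~$T$.
\end{proof}

\section{ODE methods for positive profiles}\label{S5}

Throughout this section~\eqref{EXP} holds. Let~$y$ be a positive $2\pi$-periodic solution of~\eqref{Y}, and set
$$p:=\frac{y'}y,\qquad Q:=p'+p^2+1=\frac{y''+y}{y}=(1-a)my^{-2a}.$$
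At a minimum point~$Q>0$, and~\eqref{Y} gives~$a-1=ay^2+yy''>0$. Since~$Q$ has constant sign,
\begin{equation}\label{POS}
a>1\qquad\text{and}\qquad Q>0\ \text{ everywhere.}
\end{equation}

The relation~$Q'=-2apQ$ reads~$p''=-2(a+1)pp'-2ap^3-2ap$. For~$s>0$, the function~$w_s:=y^sp=(y^s)'/s$ has~$w_s''=y^s(p''+3spp'+s^2p^3)$. We obtain the key identity
\begin{equation}\label{KEY}
w_s''=\big[(3s-2a-2)p'+(s^2-2a)p^2-2a\big]w_s.
\end{equation}
For~$s=2$ and for~$s=q:=\frac23(a+1)$, it becomes
\begin{align}
w_2''+4w_2&=-2(a-2)Qw_2,\label{K1}\\
w_q''+2aw_q&=Kp^2w_q,\qquad\text{where }K:=q^2-2a=\tfrac29(2a-1)(a-2).\label{K2}
\end{align}

Suppose now that~$y$ is not constant, and translate~$\theta$ so that~$0$ is a minimum point. Then~$y''(0)>0$, since otherwise~$y$ would share its Cauchy data with a constant solution. Let~$L$ be the first positive critical point. By~\eqref{SYM}, $y$ is even about~$0$ and~$L$, so its least period is~$2L$. Hence, for some integer~$k\ge1$,
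\begin{equation}\label{NORM}
L=\pi/k,\qquad w_s>0\ \text{ in }(0,L),\qquad w_s(0)=w_s(L)=0.
\end{equation}

\begin{lemma}\label{STURM}
If~$y$ is not constant and~$a\ne2$, then~$4<k^2<2a$.
\end{lemma}

\begin{proof}
Multiply~\eqref{K1} and~\eqref{K2} by~$\sin k\theta$ and integrate by parts twice:
\begin{align*}
(k^2-4)\int_0^Lw_2\sin k\theta\,d\theta&=2(a-2)\int_0^LQw_2\sin k\theta\,d\theta,\\
(2a-k^2)\int_0^Lw_q\sin k\theta\,d\theta&=K\int_0^Lp^2w_q\sin k\theta\,d\theta.
\end{align*}
All four integrals are positive, and~$a>1$. So~$k^2-4$ and~$2a-k^2$ both have the sign of~$a-2$. If~$a<2$, this gives~$2<2a<k^2<4$, which no integer satisfies. Thus~$a>2$, and the claim follows.
\end{proof}

This is all that the list [i]--[vi] requires. The next lemma serves only to count the solutions in~[vi].

\begin{lemma}\label{COUNT}
Let~$k$ be a positive integer with~$4<k^2<2a$. Up to translations, \eqref{Y} has exactly one positive solution with least period~$2\pi/k$.
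\end{lemma}

\begin{proof}
\emph{Uniqueness.} Normalize a solution as in~\eqref{NORM}. Since~$a>2$, we have~$K>0$ and~$q<a$. On~$(0,L)$ put~$z:=(\log w_q)'=p'/p+qp$. By~\eqref{K2},
$$-z'=D(z,p):=z^2+2a-Kp^2.$$
Expanding~$z^2$ and using~\eqref{POS}, we find that along the solution
$$D(z,p)=(p'/p)^2+2qQ+2(a-q)(1+p^2)>0.$$
So~$z$ is decreasing. It runs from~$+\infty$ to~$-\infty$, because~$\log w_q\to-\infty$ at both endpoints. We can therefore write~$p=P(z)$, with~$P:\R\to(0,+\infty)$, and then
$$\frac{dP}{dz}=-\frac{P\,(z-qP)}{D(z,P)},\qquad \frac\pi k=\int_{\R}\frac{dz}{D(z,P(z))}.$$
This first order equation is regular in~$\{D>0\}$ and depends only on~$a$. Hence the functions~$P$ of two solutions either coincide or are strictly ordered on~$\R$. As~$D$ is strictly decreasing in~$P>0$, the integral formula rules out the second case.

Now~$P$ determines~$z(\theta)$ through~$\theta=\int_{z(\theta)}^{\infty}d\zeta/D(\zeta,P(\zeta))$, and so it determines~$p$. Finally~$p$ determines~$y$, since~\eqref{Y} can be written as~$(a-1)y^{-2}=p'+ap^2+a$.

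\emph{Existence.} This is the usual shooting argument. Equation~\eqref{G} is~$g''=-V'(g)$ with~$V(g):=\frac{a^2}2g^2-g^\gamma$. We have~$V(0)=V(A_a)=0$, and the only positive critical point of~$V$ is its minimum point~$C_a$, where~$V''(C_a)=2a$. For~$M\in(C_a,A_a)$, the solution with~$g(0)=M$ and~$g'(0)=0$ has negative energy. It is therefore positive and periodic. Its half-period~$L(M)$ is the first positive zero of~$g'$. The zeros of~$g'$ are simple, so~$L(M)$ is continuous.

As~$M\searrow C_a$, the functions~$(g-C_a)/(M-C_a)$ tend to~$\cos(\sqrt{2a}\,\theta)$ in~$C^2_{\rm loc}(\R)$, so~$L(M)\to\pi/\sqrt{2a}<\pi/k$. As~$M\nearrow A_a$, the functions~$g$ tend to the solution~$A_a\cos^a\theta$ in~$C^2_{\rm loc}([0,\pi/2))$, so~$\liminf L(M)\ge\pi/2>\pi/k$. Hence~$L(M)=\pi/k$ for some~$M$.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{S6}

Write~$u=A_ar^ay^a(\theta)$, with~$y$ continuous, nonnegative and $2\pi$-periodic. Lemma~\ref{RED} gives~\eqref{EXP}, and shows that~\eqref{Y} holds where~$y>0$.

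Suppose first that~$y$ has no zeros. Then~$a>1$ by~\eqref{POS}, that is, $\gamma\in(0,2)$. If~$y$ is constant, then~$ay^2=a-1$, which is~[i]. If~$y$ is not constant and~$a=2$, then~\eqref{G} reads~$g''+4g=1$. After a rotation~$g=\frac14-b\cos2\theta$ with~$0<b<\frac14$, which is~[v]. In the remaining case Lemma~\ref{STURM} gives~[vi].

Suppose next that~$y$ has a zero. Each component of~$\{u>0\}$ is then, after a rotation, a cone~$\{r>0,\ 0<\theta<T\}$ with~$T\le2\pi$ and~$y(0)=y(T)=0$. Lemma~\ref{ARCH} completes the proof of Theorem~\ref{T2}.

Under the hypotheses of Theorem~\ref{T1}, Lemma~\ref{TAY} applies to each component, because~$y$ is a multiple of the restriction of~$u^{1/a}$ to the unit circle. So in that component, after its rotation,
$$u=A_a(x_2-cx_1+c|x|)^a\qquad\text{and}\qquad T=\pi+2\arctan c.$$
If~$c\ne0$ for some component, then~$a=\frac12$ and~$A_a=2^{3/4}$, and we have~[iv]. Otherwise all the components are half-planes. There is then either one of them, giving~[ii], or two opposite ones, giving~[iii].

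For the converse, $\sin\theta$ solves~\eqref{Y} for every~$a$. The function in~\eqref{SIN} satisfies~$y''+y=c$ and~$y^2+(y')^2-1=2cy$, so it solves~\eqref{Y} when~$a=\frac12$; extended by zero, it realizes~[iv]. The profiles in [i] and [v] solve~\eqref{G}, and Lemma~\ref{COUNT} settles~[vi]. Condition~\eqref{REG} holds whenever it is required, since~$u^{1/a}$ is then either linear on each component or smooth outside the origin.\qed

\section{A comment about the original statement}\label{S7}

Lemma~7.3 in the arXiv version of~\cite{DKV} asserts that positive periodic solutions of~\eqref{Y} are constant. Its proof considers the number
$$\kappa=-m=y_0^{2a-2}(1-y_0^2),\qquad y_0:=\min y,$$
and bounds it from below by the value of this expression at~$y_0^2=(a-1)/a$. That value is in fact the strict maximum of the expression, so the bound holds only for the constant solution. This is where [v] and [vi] are lost. By Lemmas~\ref{STURM} and~\ref{COUNT} and the examples in~[v], the assertion is true for $2\pi$-periodic solutions exactly when~$a\le9/2$ and~$a\ne2$.

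\end{document}
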